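\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{hyps}{Hypotheses}
\renewcommand{\thehyps}{\Alph{hyps}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A short proof of spreading and vanishing\\ for monostable equations with forced speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouhours and Giletti found three ranges of speeds for a monostable reaction-diffusion equation in a receding habitat: solutions spread in the first, vanish in the last, and may do either in between. We give a short proof of this theorem in every dimension. Spreading is obtained by iterating one finite time estimate. Vanishing is reduced to the sign of a derivative at one point of a one-dimensional problem, and the two critical speeds need no separate treatment. The sharp thresholds in the speed and in the initial datum are then deduced. We also correct one point of the original statement: its hypotheses allow a continuum of invasion states, and in the whole space a spreading solution may oscillate among them.
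\end{abstract}

\section{Introduction}

This paper deals with the long time dynamics of
\begin{equation}\label{P}
\partial_tu-\Delta u-c\,\partial_xu=f(x,y,u),\qquad t>0,\quad (x,y)\in\Omega=\R\times\omega,
\end{equation}
with $c\ge0$, $N\ge1$ and $\omega\subseteq\R^{N-1}$. Our aim is a simple proof of the theorem of Bouhours and Giletti~\cite{BG}, which decides from the value of $c$ whether solutions survive.

\subsection{Motivation}

Equation \eqref{P} describes a population whose habitat recedes at speed $c$, in a frame that moves with the habitat. For reaction terms of KPP type, survival is governed by the linearisation at zero and does not depend on the initial population~\cite{BDNZ,BR}; see \cite{LWY} for a recent account of shifting habitats. Less is known when there is an Allee effect, as noted in \cite{GG}. Bouhours and Nadin~\cite{BN} treated a bounded favourable zone by variational methods. For a favourable half-space, Bouhours and Giletti discovered a range of speeds in which the outcome depends on the initial datum, first for a one-dimensional model with two patches~\cite{BG2} and then for general monotone reaction terms in any dimension~\cite{BG}.

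The proof in \cite{BG} is the only one we know in this generality. It begins with a classification of the $N$-dimensional steady states. It uses ignition waves, approximations of the nonlinearity with their compactly supported subsolutions, weak limits of translates of $f$, and a sliding argument for ground states based on a weighted maximum principle. Each critical speed then requires its own argument. Our proof of the three speed ranges needs none of these.

\subsection{Assumptions}

The cross section $\omega$ is either $\R^{N-1}$ or a smooth bounded domain, with Neumann conditions on $\partial\Omega$. The case $N=1$ counts as bounded. The function $f$ is measurable and satisfies the hypotheses of \cite{BG}, of which we only need the following form.

\begin{hyps}\label{H}
\begin{enumerate}[$(1)$]
\item For $s\ge0$, $f(x,y,s)$ is nondecreasing in $x$.
\item For some $r\in(0,1)$, the functions $f(x,y,\cdot)$ form a bounded family in $C^{1,r}_{\rm loc}(\R)$.
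\item As $x\to\pm\infty$, $f(x,y,\cdot)\to g_\pm$ in $C^1_{\rm loc}(\R)$, uniformly in $y$. Here $g_-(0)=0$ and $g_-(s)\le-s$ for $s\ge0$, while $g:=g_+$ is monostable:
\[
g(0)=g(1)=0,\qquad g>0\text{ in }(0,1),\qquad g<0\text{ in }(1,\infty),\qquad g'(0)>0>g'(1).
\]
\end{enumerate}
\end{hyps}

Thus $g_-\le f\le g$ for $s\ge0$, and $f(x,y,0)=0$. The initial datum satisfies
\begin{equation}\label{init}
u_0\in L^\infty(\Omega),\qquad u_0\ge0,\qquad u_0\not\equiv0,\qquad u_0=0\text{ for }x>X,
\end{equation}
for some $X>0$.

Set $c_0=2\sqrt{g'(0)}$. Apart from standard parabolic theory, we use two classical facts on the homogeneous equation, due to Aronson and Weinberger~\cite{AW}. There is a speed $c^*\ge c_0$ such that:
\begin{itemize}
\item for each $c\ge c^*$, the equation $\Phi''+c\Phi'+g(\Phi)=0$ has a solution with $\Phi'<0$, $\Phi(-\infty)=1$, $\Phi(+\infty)=0$;
\item if $\partial_tv=\Delta v+g(v)$ in $\R^N$, $0\le v\le1$ and $v(0,\cdot)\not\equiv0$, then $\min_{|z|\le ct}v(t,z)\to1$ as $t\to\infty$ for each $c\in[0,c^*)$.
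\end{itemize}

\subsection{Main results}

An \emph{invasion state} is a positive bounded steady state of \eqref{P} which tends to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$, uniformly in $y$.

\begin{Def}\label{def}
As $t\to\infty$, a solution $u$ of \eqref{P}
\begin{itemize}
\item \textbf{spreads} if every locally uniform limit point of $u(t,\cdot)$ is an invasion state;
\item \textbf{vanishes} if $u(t,\cdot)\to0$ uniformly;
\item is \textbf{grounded} if $\liminf_{t\to\infty}u>0$ at every point, and $\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{|x|\ge R}u=0$.
\end{itemize}
\end{Def}

The main theorem is the following; compare \cite[Theorem 1.5]{BG}.

\begin{Th}\label{main}
Let Hypotheses \ref{H} hold and let $u$ solve \eqref{P}--\eqref{init}.
\begin{enumerate}[$(i)$]
\item For $0\le c<c_0$, $u$ spreads.
\item For $c_0\le c<c^*$, there are compactly supported data $u_{0,1}$, $u_{0,2}$ as in \eqref{init}, with $u_{0,1}>u_{0,2}$ on the support of $u_{0,2}$, such that the first solution converges locally uniformly to an invasion state and the second one vanishes.
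\item For $c\ge c^*$, $u$ vanishes.
\end{enumerate}
Moreover, a spreading solution converges locally uniformly to a single invasion state if $\omega$ is bounded, or if the invasion state is unique. There is at most one invasion state as soon as, for some $x_*\in\R$,
\begin{equation}\label{strict}
\inf_{y\in\omega}\,[f(x_*+\tau,y,s)-f(x_*-\tau,y,s)]>0\qquad\text{for all }\tau>0,\ s\in(0,1].
\end{equation}
\end{Th}

This statement differs from the original one in one respect. In \cite{BG}, spreading means convergence to an invasion state $p_c^+$, which is asserted to be unique. Whenever it is unique, the two definitions agree and Theorem~\ref{main} gives the original statement in full. However, Hypotheses~\ref{H} imply neither uniqueness nor, in the whole space, convergence.

\begin{Prop}\label{counter}
There is a function $f(x,s)$ satisfying Hypotheses \ref{H}, and equal to $g_\pm(s)$ for $\pm x$ large, for which \eqref{P} with $c=0$ has a continuum of invasion states. If $N\ge2$ and $\omega=\R^{N-1}$, some solution with a datum as in \eqref{init} has no limit as $t\to\infty$.
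\end{Prop}

So the change in Definition~\ref{def} is necessary. The step of \cite{BG} that fails is in Claim~5 of the proof of Proposition~2.2, where a proper translate of a steady state is said not to solve the equation. That step is valid under \eqref{strict}, for example for two patches, or when $f(x,s)$ is strictly increasing in $x$ for $s>0$.

\medskip
The proof of Theorem~\ref{main} rests on three observations.
\begin{enumerate}[1.]
\item Far to the right and over a bounded time, \eqref{P} is close to the homogeneous equation. If $c<c^*$, a value $\eps$ at one point therefore produces values $1-\eps$ nearby, and this can be iterated (Lemma~\ref{ignite}).
\item Sliding in space and time shows that an entire solution which joins $0$ to $1$ is stationary (Proposition~\ref{liouville}). No steady state has to be constructed in advance.
\item For vanishing, $f$ may be replaced by a larger, one-dimensional, two-patch nonlinearity. A steady state below our barriers would then increase on the left of the interface and decrease on the right, with a corner. Hence there is none (Lemma~\ref{kill}).
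\end{enumerate}

The same tools give the two threshold results \cite[Theorems 1.6 and 1.7]{BG}.

\begin{Th}\label{speed}
Let Hypotheses \ref{H} hold and fix $u_0$ as in \eqref{init}.
\begin{enumerate}[$(i)$]
\item There is $c(u_0)\in[c_0,c^*]$ such that $u$ spreads for $c<c(u_0)$ and vanishes for $c>c(u_0)$. If $c_0<c^*$, then $c(u_0)<c^*$.
\item Suppose that $\omega$ is bounded, or that $f$ is independent of $y$ and the support of $u_0$ is bounded in $y$. Let $c=c(u_0)$. If $c>c_0$, then $u$ is grounded. If $c=c_0$, then $u$ vanishes or is grounded, and both cases occur when $c_0<c^*$.
\end{enumerate}
\end{Th}

\begin{Th}\label{datum}
Let Hypotheses \ref{H} hold, let $\omega$ be bounded and $c_0\le c<c^*$. Let $(u_{0,\sigma})_{\sigma>0}$ be nonnegative functions in $C_c(\overline\Omega)$ which depend continuously on $\sigma$ in $L^1(\Omega)$. Suppose that $u_{0,\sigma'}>u_{0,\sigma}$ on the support of $u_{0,\sigma}$ whenever $\sigma'>\sigma$. Then, for some $\sigma_*\in[0,\infty]$, the solution vanishes for $\sigma<\sigma_*$, spreads for $\sigma>\sigma_*$, and is grounded for $\sigma=\sigma_*$ if $0<\sigma_*<\infty$.
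\end{Th}

We do not revisit the exponentially decaying data of \cite[Section 5]{BG}.

Several ideas below are borrowed. The sliding method is that of Berestycki and Nirenberg~\cite{BNi}. It was applied to monotone heterogeneities in \cite{Ham,BG}, and with shifts in time in \cite{BH}. The gluing of two phase portraits and the fast decaying orbit come from \cite{AW,BDNZ,BG2}; our point is that they settle the general problem as well. Barriers with a moving shift go back to Fife and McLeod~\cite{FM}. Lemma~\ref{ignite} contains \cite[Lemma 4.2]{BG}, which is proved there after the main theorem and with its subsolutions. Section~\ref{s:sharp} follows the plan of \cite{BG}, from which we take the monotonicity in $c$, the weight $\sqrt x\,e^{-cx/2}$, the reflection in $y$ and the final sliding argument.

\bigskip
\noindent\textbf{Organisation of the paper}
\medskip

Section~\ref{s:class} collects basic estimates and studies invasion states. Section~\ref{s:ranges} completes the proof of Theorem~\ref{main}. Theorems~\ref{speed} and~\ref{datum} are proved in Section~\ref{s:sharp}, and Proposition~\ref{counter} in Appendix~\ref{s:app}.

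\section{Classification of the invading solutions}\label{s:class}

\subsection{Basic estimates}

Write $z=(x,y)$, $\cA=\Delta+c\partial_x$ and $\cL=\partial_t-\cA$. Fix $M\ge\max\{2,\|u_0\|_\infty\}$. All solutions below take values in $[0,M]$, and $K\ge1$ is a Lipschitz constant of $f$ with respect to $s\in[0,M]$. By parabolic estimates, $|\nabla u|\le C(1+t^{-1/2})$. Moreover, if $t_n\to\infty$, a subsequence of $u(\cdot+t_n,\cdot)$ converges locally uniformly to an \emph{entire} solution, that is, one defined for all $t\in\R$.

If $w\ge0$ is bounded and $\cL w\ge-Kw$, then $w(t+s)\ge e^{-Ks}e^{s\cA}w(t)$ for $s>0$. The kernel of $e^{s\cA}$ is positive, continuous and invariant under the translations of $\Omega$. Hence, if $w(t,\cdot)$ is Lipschitz,
\begin{equation}\label{smp}
w(t,z)\ge\eps,\quad|z'-z|\le D\qquad\Longrightarrow\qquad w(t+s,z')\ge\delta,
\end{equation}
where $\delta>0$ depends only on $\eps$, $D$, $s$, $K$, $\omega$, the Lipschitz constant of $w$ and an upper bound for $c$. We use the strong maximum principle in this form.

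By Hypothesis $(3)$, there is $L>0$ such that $f(x,y,s)\le-s/2$ for $x\le-L$ and $s\in[0,M]$. Let $\mu>0$ solve $\mu^2+c\mu=1/2$. Comparison in $\{x\le-L\}$, and with the equation $\dot s=g(s)$, gives
\begin{equation}\label{left}
u\le M\big(e^{-t/2}+e^{\mu(x+L)}\big),\qquad \limsup_{t\to\infty}\ \sup_\Omega u(t,\cdot)\le1.
\end{equation}
In the same way, entire solutions satisfy $U\le\min\{1,Me^{\mu(x+L)}\}$. Under \eqref{init}, the inequality $\cL u\le Ku$ gives
\begin{equation}\label{right}
u\le Me^{(K+1)t+X-x}.
\end{equation}
Finally, since $g_-'(0)<0$ and $g'(1)<0$, there are $\kappa>0$ and $\delta_0\in(0,1/2)$ such that, for all large $R$,
\begin{equation}\label{stable}
\partial_sf\le-\kappa\quad\text{in }\{x\le-R,\ 0\le s\le2\delta_0\}\ \text{ and in }\{x\ge R,\ |s-1|\le\delta_0\}.
\end{equation}

\subsection{Entire solutions and invasion states}

An entire solution is \emph{invading} if it tends to $1$ as $x\to+\infty$, uniformly in $(t,y)$. By \eqref{smp}, it is then bounded away from $0$ on each slab $\{|x|\le R\}$. Set $U^\tau(t,x,y)=U(t,x-\tau,y)$. For $\tau\ge0$ this is a subsolution, by Hypothesis~$(1)$. A \emph{limit} of a pair $(U,W)$ is a locally uniform limit of $(U,W)(t+t_n,x,y+y_n)$, where $y_n=0$ if $\omega$ is bounded. We never need an equation for such limits.

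\begin{Lemma}\label{slide}
Let $U$, $W$ be entire solutions, with $W$ invading. Then either $U^\tau\le W$ for all $\tau\ge0$, or there are $\tau>0$ and a limit $(\hat U,\hat W)$ of $(U,W)$ such that $\hat U^\tau=\hat W$ for $t<0$.
\end{Lemma}

\begin{proof}
Take $R$ as in \eqref{stable}, so large that $U\le\delta_0$ for $x\le-R$ and $W\ge1-\delta_0$ for $x\ge R$. For $\tau\ge0$, we claim that
\begin{equation}\label{slab}
U^\tau\le W\ \text{ for }|x|\le R\qquad\Longrightarrow\qquad U^\tau\le W\ \text{ everywhere.}
\end{equation}
Indeed, by \eqref{stable}, $w=U^\tau-W$ then satisfies $\cL w\le-\kappa w$ wherever it is positive. Thus $w(t,\cdot)\le e^{-\kappa(t-s)}$ for all $s<t$, and we let $s\to-\infty$.

The set $\mathcal T=\{\tau>0:U^\tau\le W\}$ is closed in $(0,\infty)$, and by \eqref{slab} it contains all large $\tau$. If it is not $(0,\infty)$, it has a boundary point $\tau>0$. By \eqref{slab} and the bound on $\partial_xU$, the function $W-U^\tau\ge0$ tends to $0$ along some sequence $(t_n,z_n)$ with $|x_n|\le R$. Since $\cL(W-U^\tau)\ge-K(W-U^\tau)$, \eqref{smp} shows that it also tends to $0$ at $(t_n-s,z_n')$, whenever $s>0$ and $z_n'-z_n$ is bounded. This is the second alternative.
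\end{proof}

\begin{Prop}\label{liouville}
An invading entire solution is independent of $t$ and nondecreasing in $x$. In particular, it is an invasion state.
\end{Prop}

\begin{proof}
Let $W$ be invading. Fix $s\in\R$ and apply Lemma~\ref{slide} to $U=W(\cdot+s,\cdot)$. In the second alternative, $\hat W(t+s,x-\tau,y)=\hat W(t,x,y)$ for $t<0$. So, for one choice of sign,
\[
\hat W(t,x,y)=\hat W(t-k|s|,x\pm k\tau,y)\qquad\text{for all }t<-|s|,\ k\in\mathbb N.
\]
Letting $k\to\infty$ shows that $\hat W$ is constant for $t<-|s|$, although it has the limits $0$ and $1$ as $x\to\mp\infty$. Therefore $W(t+s,x-\tau,y)\le W(t,x,y)$ for all $s\in\R$ and $\tau\ge0$.
\end{proof}

The next result gives the last two sentences of Theorem~\ref{main}. It is not used elsewhere.

\begin{Prop}\label{conv}
Under \eqref{strict} there is at most one invasion state. If $\omega$ is bounded, every spreading solution converges, whether or not \eqref{strict} holds.
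\end{Prop}

\begin{proof}
Assume \eqref{strict} and apply Lemma~\ref{slide} to two invasion states $U=p$ and $W=\tilde p$. In the second alternative, $w=\tilde p-p^\tau$ tends to $0$ locally uniformly along a sequence of translations in $y$, so $\cL w$ tends to $0$ in the sense of distributions. But
\[
\cL w\ge-K|w|+\big[f(x,y,\tilde p)-f(x-\tau,y,\tilde p)\big],
\]
and by \eqref{strict} the bracket has a positive lower bound for $\tau/3<x-x_*<2\tau/3$. Hence $p\le\tilde p$, and $p=\tilde p$ by symmetry.

Now let $\omega$ be bounded, let $u$ spread, and suppose $u(t_n,\cdot)\to p$ with $t_n\to\infty$. By Proposition~\ref{liouville}, $p-p^\tau\ge0$, and so $p-p^\tau\ge e^{-K}e^{\cA}(p-p^\tau)$. Dividing by $\tau$ and letting $\tau\to0$ gives $\partial_xp>0$ on $\overline\Omega$. Take $R$ as in the proof of Lemma~\ref{slide} for $U=W=p$, and $A$ such that $A\partial_xp\ge K+\kappa$ for $|x|\le R$. For $0<\eps\le\delta_0$, set
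\[
\bar u=p(x+\xi(t),y)+\rho(t),\qquad\rho=\eps e^{-\kappa t},\qquad\xi'=A\rho,\quad\xi(0)=0.
\]
Since $\xi\ge0$, with $p$ evaluated at $(x+\xi,y)$,
\[
\cL\bar u-f(x,y,\bar u)\ge(A\partial_xp-\kappa)\rho+f(x+\xi,y,p)-f(x+\xi,y,p+\rho)\ge0.
\]
Here we used the choice of $A$ for $|x+\xi|\le R$, and \eqref{stable} elsewhere. By \eqref{left}, $u(t_n,\cdot)\le p+\eps$ in all of $\Omega$ for large $n$. So any other limit point satisfies $\tilde p(x,y)\le p(x+A\eps/\kappa,y)$. Letting $\eps\to0$ gives $\tilde p\le p$, and we conclude by symmetry.
\end{proof}

\section{Large time behaviour in the three ranges}\label{s:ranges}

We start with a criterion for spreading which involves a single point. It does not require \eqref{init}.

\begin{Lemma}\label{ignite}
Let $\bar c<c^*$ and $0<\eps\le1/2$. There is $R_\eps$ with the following property for all $c\in[0,\bar c]$. If a solution satisfies $u(t_0,z_0)\ge\eps$ with $t_0\ge1$ and $x_0\ge R_\eps$, then
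\begin{equation}\label{ign}
\liminf_{t\to\infty}u(t,x,y)\ge1-\eps\qquad\text{for all }x\ge R_\eps,\ y\in\omega,
\end{equation}
and $u$ spreads.
\end{Lemma}

\begin{proof}
Let $Q$ be the slab $\{|x-x_0|\le1\}$ if $\omega$ is bounded, and the unit ball around $z_0$ otherwise. By \eqref{smp}, $u(t_0+1,\cdot)\ge\delta\one_Q$ for some $\delta=\delta(\eps)\in(0,1)$. Let $\tilde u$ and $v$ solve \eqref{P} and $\cL v=g(v)$ respectively, both with datum $\delta\one_Q$. When $\omega$ is bounded, $v$ does not depend on $y$. By \cite{AW} there is $T\ge2$, independent of $z_0$ and $c\le\bar c$, such that $v\ge1-\eps/2$ for $t\ge T-1$ and $|z-z_0|\le1$. On the other hand, Duhamel's formula gives
\[
|\tilde u-v|(t,\cdot)\le e^{Kt}\int_0^te^{s\cA}\eta\,ds,\qquad\eta(x):=\sup_{y\in\omega,\ 0\le s\le M}|f(x,y,s)-g(s)|.
\]
The function $\eta$ is bounded and tends to $0$ at $+\infty$. So we can choose $R_\eps$ such that $|\tilde u-v|\le\eps/2$ for $t\le2T$ and $x\ge R_\eps-1$. This shows that
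\[
u(t_0+t,z)\ge1-\eps\qquad\text{for }T\le t\le2T,\quad|z-z_0|\le1.
\]
As $1-\eps\ge\eps$, we may start again from any of these points which has $x\ge R_\eps$. A given point $z$ with $x\ge R_\eps$ is reached from $z_0$ in $n$ such steps, for every large $n$. So $u(t_0+t,z)\ge1-\eps$ for $t\in[nT,2nT]$ and all large $n$, which proves \eqref{ign}.

By \eqref{ign}, the hypothesis of the lemma also holds for every smaller $\eps$, and then so does \eqref{ign}. Thus every limit of $u(\cdot+t_n,\cdot)$ with $t_n\to\infty$ is invading, and Proposition~\ref{liouville} applies.
\end{proof}

\begin{Rk}
For $c<c^*$, the lemma shows that the solution with constant datum $M$ spreads. Since $M$ can be taken arbitrarily large, a unique invasion state is also the largest bounded steady state, as in \cite{BG}.
\end{Rk}

\subsection{Spreading for $c<c_0$}

Choose $\eta>0$ with $\Lambda:=c^2/4+(N+1)\eta^2<g'(0)$. Suppose that $u$ does not spread. By Lemma~\ref{ignite}, $u<\eps$ for $t\ge1$ and $x\ge R_\eps$, for each $\eps$. Hence $\cL u\ge\Lambda u$ for $t\ge1$ and $x\ge R$, if $R$ is large. The function
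\[
\phi=e^{\eta^2t-cx/2}\,\sin(\eta(x-R))\prod_{i=1}^{N-1}\cos(\eta y_i)
\]
satisfies $\cL\phi\le\Lambda\phi$ in the box $\{0<\eta(x-R)<\pi,\ \eta|y_i|<\pi/2\}$ and is zero on its boundary. If $\omega$ is bounded, we omit the cosines and the conditions on $y_i$. Since $u(1,\cdot)>0$, a small multiple of $\phi$ stays below $u$ for $t\ge1$. This is absurd, because $\phi$ is unbounded in time. Theorem~\ref{main}$(i)$ is proved.

\subsection{Both outcomes for $c_0\le c<c^*$}\label{s:middle}

The next two lemmas hold for every $c\ge c_0$. Let $\lambda\ge c/2$ be the larger root of $\lambda^2-c\lambda+g'(0)=0$. We call a solution of
\begin{equation}\label{ode}
p''+cp'+g(p)=0
\end{equation}
\emph{fast} if $0<p(x)=o(xe^{-\lambda x})$ as $x\to+\infty$. The following fact is classical, and we include its proof.

\begin{Lemma}\label{fast}
There is a fast solution $V$ with $V\sim e^{-\lambda x}$ and $V'\sim-\lambda V$ at $+\infty$. Every fast solution is a translate of $V$.
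\end{Lemma}

\begin{proof}
Put $n(s)=g(s)-g'(0)s$, so that $n'(s)=O(|s|^r)$. Let $k$ solve $k''-ck'+g'(0)k=0$ with $k(0)=0$ and $k'(0)=1$. For $s\ge0$, both $k$ and $k'$ are $O((1+s)e^{\lambda s})$. If $p=O(xe^{-\lambda x})$, the function
\[
Ip(x)=\int_x^\infty k(\xi-x)\,n(p(\xi))\,d\xi
\]
and its derivative are $o(e^{-\lambda x})$, and $(Ip)''+c(Ip)'+g'(0)Ip=n(p)$. The solutions of the linearised equation which are $o(xe^{-\lambda x})$ are the multiples of $e^{-\lambda x}$. So a function $p=o(xe^{-\lambda x})$ solves \eqref{ode} if and only if $p=Ae^{-\lambda x}-Ip$ for some $A\in\R$. For $x_1$ large, the right-hand side is a contraction of the ball $\{\sup_{x\ge x_1}e^{\lambda x}|p|\le|A|+1\}$. Thus each $A$ gives exactly one solution near $+\infty$. It is positive if and only if $A>0$, and a translation by $\tau$ multiplies $A$ by $e^{\lambda\tau}$.
\end{proof}

Let $(a,\infty)$, with $a\ge-\infty$, be the largest half-line on which $V<1$ and $V'<0$. Put $\theta=V(a+)\in(0,1]$, and redefine $V=\theta$ on $(-\infty,a]$. By Lemma~\ref{fast},
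\begin{equation}\label{decr}
\text{a fast solution which stays below $\theta$ on a half-line $(b,\infty)$ is decreasing there.}
\end{equation}
Now introduce the two-patch nonlinearity
\[
h(x,s)=-s/2\quad\text{for }x\le-L,\qquad h(x,s)=g(s)\quad\text{for }x>-L.
\]
It satisfies $f\le h$ for $s\in[0,M]$, and $h\le g$ for $s\in[0,1]$.

\begin{Lemma}\label{kill}
Let $S(x)>0$ be Lipschitz, with $S''+cS'+h(x,S)\le0$ in the weak sense and $S=o(xe^{-\lambda x})$ at $+\infty$. Assume that $S<\theta$, or that $S\le\theta=1$. If a solution of \eqref{P} satisfies $\sup_\Omega(u(t,\cdot)-S)_+\to0$, then it vanishes. This is the case if $u\le S$ at some time.
\end{Lemma}

\begin{proof}
The solution $w(t,x)$ of $\cL w=h(x,w)$ with datum $S$ decreases in time to a steady state $p\in C^1(\R)$, with $0\le p\le S$. Suppose $p\not\equiv0$. By uniqueness for ordinary differential equations, $p$ does not touch $0$, and it does not touch $1$ in $(-L,\infty)$. On this half-line it is thus a fast solution with $p<\theta$, and \eqref{decr} gives $p'(-L)\le0$. On $(-\infty,-L)$ it is a bounded solution of $p''+cp'=p/2$, hence a positive multiple of $e^{\mu x}$, and $p'(-L)>0$. This contradiction shows that $p\equiv0$.

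Since $w\le S$, it follows that $w(s,\cdot)\to0$ uniformly on each half-line $\{x\ge-R\}$ as $s\to\infty$. As $f\le h$, comparison gives
\[
u(t+s,\cdot)\le w(s,\cdot)+e^{Ks}\sup_\Omega(u(t,\cdot)-S)_+ .
\]
Letting $t\to\infty$ and then $s\to\infty$, we find that $u\to0$ uniformly in $\{x\ge-R\}$, for each $R$. By \eqref{left}, $u$ vanishes. The last assertion holds because $S$ is a supersolution of \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
For large $b$, the function $S(x)=V(\max\{x,-L\}+b)$ is below $\theta$. It is constant where $h\le0$, it solves \eqref{ode} elsewhere, and its corner is concave. So Lemma~\ref{kill} applies to it.

By Lemma~\ref{ignite}, all invasion states are at least $1/2$ for $x\ge R_{1/2}$. By \eqref{smp}, they are all at least $2\eta$ for $x\ge0$, for some $\eta\in(0,S(1))$. Let $\Sigma=\omega$ if $\omega$ is bounded, and let $\Sigma$ be the unit ball of $\R^{N-1}$ otherwise. For $\ell\ge2$, set
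\[
u_{0,1}=2\eta\,\one_{[0,\ell]\times\overline\Sigma},\qquad u_{0,2}=\eta\,\one_{[0,1]\times\overline\Sigma}.
\]
The second solution vanishes, because $u_{0,2}\le S$. For fixed $y_0\in\Sigma$, the first satisfies $u(1,\ell,y_0)\ge e^{-K}(e^{\cA}u_{0,1})(\ell,y_0)\ge\eps$, with $\eps\in(0,1/2]$ independent of $\ell$. So it spreads if $\ell\ge R_\eps$. Its limit points are invasion states which lie below all invasion states, so there is only one.
\end{proof}

\subsection{Vanishing for $c\ge c^*$}

We first show that $\theta=1$. Otherwise, $|V'|$ takes arbitrarily small values as $x\downarrow a$, and the travelling wave $\Phi$ is strictly steeper than $V$ at some level close to $\theta$. Distinct orbits of \eqref{ode} do not meet in the phase plane, so $\Phi$ is strictly steeper at every level in $(0,\theta)$. Then a translate of $\Phi$ lies below $V$ near $+\infty$. Hence $\Phi$ is fast without being a translate of $V$, against Lemma~\ref{fast}.

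Thus $V(-\infty)=1$, and $V$ solves \eqref{ode} on $\R$ except for at most one concave corner. Lemma~\ref{kill} therefore applies to every translate of $V$. It remains to bring $u$, which may exceed $1$, asymptotically below one of them. Set
\[
\bar u=(1+q(t))\,V(x-\xi(t)),\qquad q=2Me^{-\gamma t},\qquad\xi'=Aq,
\]
with $\gamma,A>0$ to be chosen. Then
\[
\cL\bar u-g(\bar u)\ge qV\Big(A\frac{|V'|}{V}+H(q,V)-\gamma\Big),\qquad
H(q,s):=\frac{g(s)}s-\int_0^1g'\big((1+\sigma q)s\big)\,d\sigma .
\]
The function $H$ is continuous on $[0,2M]\times[0,1]$. It is positive at $s=1$, because $H(q,1)=-g(1+q)/q$ and $H(0,1)=-g'(1)$. Choose $\gamma,\delta\in(0,1)$ such that $H\ge\gamma$ for $s\ge1-\delta$. Where $V\le1-\delta$, the ratio $|V'|/V$ has a positive lower bound, by Lemma~\ref{fast}. So for large $A$ the right-hand side is nonnegative everywhere.

Finally, choose $\xi(0)$ such that $V(X-\xi(0))\ge1/2$. Then $u_0\le\bar u(0,\cdot)$. Since $f\le g$ and $\xi$ increases to a finite limit $\xi_\infty$, we get
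\[
u\le\bar u\le V(x-\xi_\infty)+q(t).
\]
By Lemma~\ref{kill}, $u$ vanishes. The proof of Theorem~\ref{main} is complete.\qed

\section{Sharp thresholds}\label{s:sharp}

In this section all data satisfy $0\le u_0\le M\one_{\{x\le X\}}$, and we write $u^c$ to show the dependence on the speed. For $c<c'$, Hypothesis $(1)$ and comparison give
\begin{equation}\label{mono}
u^{c'}(t,x,y)\le u^c(t,x+(c'-c)t,y);
\end{equation}
this holds for any bounded nonnegative datum. A solution which does not spread satisfies
\begin{equation}\label{block}
\lim_{x\to+\infty}\ \sup_{t\ge0,\ y\in\omega}u(t,x,y)=0.
\end{equation}
This follows from \eqref{right}, together with Lemma~\ref{ignite} if $c<c^*$ and Theorem~\ref{main}$(iii)$ if $c\ge c^*$.

\subsection{A finite time criterion}

\begin{Lemma}\label{crit}
There is $\eps_0>0$, and for each $R>X$ there is $\delta>0$, with the following property for all $c\ge c_0$ and $T\ge0$. If $u\le\eps_0$ on $\{0\le t\le T,\ x=R\}$ and $\|u(T,\cdot)\|_\infty\le\delta$, then $u$ vanishes.
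\end{Lemma}

\begin{proof}
Let $V$ and $\theta$ correspond to the speed $c_0$. Put $\eps_0=\theta/2$, and translate $V$ so that $V(R)=\eps_0$. Being decreasing, $V$ is a supersolution in $\{x\ge R\}$ for every $c\ge c_0$. Hence $u(T,\cdot)\le V$ there.

The function $\psi=\sqrt x\,e^{-c_0x/2}$ satisfies
\[
\psi''+c_0\psi'+g(\psi)=-\frac{\psi}{4x^2}+O(\psi^{1+r})<0\qquad\text{for large }x.
\]
So for large $b$, Lemma~\ref{kill} applies at speed $c_0$ to $S(x)=\psi(\max\{x,-L\}+b)$. By \eqref{mono}, the solution with datum $S$ vanishes for every $c\ge c_0$. Choose $R'\ge R$ such that $V\le S$ for $x\ge R'$, and let $\delta=S(R')$. Then $u(T,\cdot)\le S$.
\end{proof}

\begin{Prop}\label{open}
For the distance $|c-c'|+\|u_0-u_0'\|_{L^1}$, spreading is an open condition on $(c,u_0)$, and vanishing is an open condition within $\{c\ge c_0\}$. Under either assumption of Theorem~\ref{speed}$(ii)$, a solution which neither spreads nor vanishes is grounded.
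\end{Prop}

\begin{proof}
By Duhamel's formula and the gradient bound, the solution depends continuously on $(c,u_0)$ in $L^\infty([1,T]\times\Omega)$, for each $T$. If $u$ spreads, then $c<c^*$. Fix $\bar c\in(c,c^*)$ in Lemma~\ref{ignite}. Then $u>1/2$ at some point with $t\ge1$ and $x\ge R_{1/2}$, and this persists under perturbation.

If $u$ vanishes, use \eqref{block} to choose $R>X$ such that $u\le\eps_0/2$ on $\{x=R\}$ and $Me^{K+1+X-R}\le\eps_0$. Then choose $T\ge1$ with $\|u(T,\cdot)\|_\infty\le\delta/2$. Nearby solutions satisfy the hypotheses of Lemma~\ref{crit}, by \eqref{right} for $t\le1$ and by continuity for $1\le t\le T$.

Suppose that $u$ neither spreads nor vanishes, so that $c\ge c_0$. By \eqref{left} and \eqref{block}, $u$ is small when $t$ and $|x|$ are large, as grounding requires. By Lemma~\ref{crit}, there is $\delta>0$ such that $\|u(t,\cdot)\|_\infty>\delta$ for all $t$. Thus $u(t,z_t)>\delta$ at points $z_t$ whose first coordinate stays bounded as $t\to\infty$. If $\omega$ is bounded, \eqref{smp} concludes.

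In the other case, let $u_0=0$ for $\max_i|y_i|\ge Y$. Comparing $u$ with its reflections in the planes $\{y_i=\pm\ell\}$, $\ell\ge Y$, shows that $u$ is nonincreasing in $|y_i|$ on each of the sets $\{\pm y_i\ge Y\}$. So $z_t$ can again be taken bounded.
\end{proof}

\subsection{The threshold in the speed}

\begin{proof}[Proof of Theorem \ref{speed}]
The speeds for which $u^c$ does not spread form a closed subset of $[c_0,\infty)$ which contains $c^*$. Let $c(u_0)$ be its minimum. For $c>c(u_0)$, \eqref{mono} and \eqref{block} show that $u^c\to0$ uniformly in each set $\{x\ge-R\}$, so $u^c$ vanishes by \eqref{left}.

If $c(u_0)>c_0$, the solution at speed $c(u_0)$ cannot vanish, since vanishing is open. In particular $c(u_0)<c^*$. The alternatives in $(ii)$ now follow from Proposition~\ref{open}. Finally, let $c=c_0<c^*$ and take $u_{0,1}$, $u_{0,2}$ from Theorem~\ref{main}$(ii)$. The datum $u_{0,2}$ gives vanishing. By connectedness, some datum on the segment from $u_{0,2}$ to $u_{0,1}$ gives grounding. Both have threshold speed $c_0$.
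\end{proof}

\subsection{The threshold in the initial datum}

\begin{Lemma}\label{slide2}
Let $c\ge c_0$ and let $U$, $W$ be entire solutions. Assume that $U=O(e^{-cx/2})$ as $x\to+\infty$, uniformly in $(t,y)$, and that $U^\tau\le W$ for some $\tau>0$. Then the alternative of Lemma~\ref{slide} holds.
\end{Lemma}

\begin{proof}
In the proof of Lemma~\ref{slide}, the set $\mathcal T$ is now nonempty by assumption. So we only need \eqref{slab} for $\tau$ in a given bounded set, and only the region $\{x\ge R\}$ requires a new argument. We have $\partial_sf(x,y,0)\le g'(0)\le c^2/4$. By Hypothesis $(2)$, for $R$ large, $w=U^\tau-W$ satisfies
\[
\cL w\le\Big(\frac{c^2}4+C(U^\tau)^r\Big)w\le\Big(\frac{c^2}4+\frac1{8x^2}\Big)w\qquad\text{where }x\ge R\text{ and }w>0.
\]
The function $\psi=\sqrt x\,e^{-cx/2}$ satisfies $\cL\psi=(\frac{c^2}4+\frac1{4x^2})\psi$. Given $\eps>0$, choose $R'>R$ such that $w\le\eps\psi$ for $x\ge R'$. If $w\le0$ at $x=R$, comparison in $\{R\le x\le R'\}$ gives $w(t,\cdot)\le(\eps+Ce^{-(t-s)/(8R'^2)})\psi$ for all $s<t$. Let $s\to-\infty$, and then $\eps\to0$.
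\end{proof}

\begin{proof}[Proof of Theorem \ref{datum}]
The constants $M$ and $X$ can be chosen uniformly for bounded $\sigma$. By comparison and Proposition~\ref{open}, vanishing holds on an open initial interval of $(0,\infty)$, spreading on an open final interval, and grounding in between. It remains to exclude two grounded solutions $u$ and $v$ with parameters $\sigma<\sigma'$.

By uniform continuity of the data, $u_{0,\sigma}(x-\tau,y)\le u_{0,\sigma'}(x,y)$ for all small $\tau\ge0$. Hence $u^\tau\le v$ for these $\tau$. By \eqref{block} and comparison in a right half-space, $u$ stays below a translate of $V$ there, so $u=O(e^{-cx/2})$ uniformly. Let $(U,W)$ be a limit of $(u,v)(\cdot+t_n,\cdot)$ with $t_n\to\infty$. Then $U\le W$, and Lemma~\ref{slide2} applies. Moreover, for fixed $y_0$, grounding gives $U(t,0,y_0)\ge\delta>0$ for all $t$.

The first alternative gives $W(t,x,y_0)\ge\delta$ for all $x\ge0$, against \eqref{block}. The second gives $\hat U\le\hat W=\hat U^\tau$ for $t<0$. Then $\delta\le\hat U(t,0,y_0)\le\hat U(t,-k\tau,y_0)$ for all $k\in\mathbb N$, against \eqref{left}.
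\end{proof}

\appendix
\section{A continuum of invasion states}\label{s:app}

We prove Proposition~\ref{counter}. Throughout, $c=0$.

\subsection{Failure of uniqueness}

Let $g_+(s)=s(1-s)$, $g_-(s)=-s(1+s)$ and $\delta=1/10$. Put $\beta=(1-\zeta)g_-+\zeta g_+$, where $\zeta(s)$ is a smooth, narrow step from $0$ to $1$. Placing the step suitably near $s=1/\sqrt6$, we obtain $\int_0^1\beta=0$ and $\int_0^s\beta<0$ for $0<s<1$. Then there is a solution of
\[
P''+\beta(P)=0,\qquad P'>0,\qquad P(-\infty)=0,\qquad P(+\infty)=1.
\]
Choose $\ell>0$ with $P(-\ell)\le\delta$ and $P(\ell-2)\ge1-\delta$, and set
\[
f(x,\cdot)=g_-\ \text{ for }x<-\ell,\qquad f(x,\cdot)=\beta\ \text{ for }|x|\le\ell,\qquad f(x,\cdot)=g_+\ \text{ for }x>\ell.
\]
Hypotheses~\ref{H} hold. Moreover, $f(x,s)=\beta(s)$ and $\beta'(s)\le-1/2$ both in $\{x<-\ell,\ 0\le s\le2\delta\}$ and in $\{x>\ell,\ 1-2\delta\le s\le1\}$. Therefore $P(x-\tau)$ is an invasion state for every $\tau\in[0,2]$.

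\subsection{Failure of convergence}

Let $N\ge2$ and $\omega=\R^{N-1}$. We adapt the known construction of oscillating bistable fronts \cite{MNT,RR}, based on oscillating solutions of the heat equation~\cite{CE}, to data which vanish for large $x$.

Let $E=\bigcup_{n\ge1}\{(2n)!\le|y|<(2n+1)!\}$ and $m(t,y)=e^{t\Delta}\one_E$. Along the times $t=j!\,(j+1)!$, the value $m(t,0)$ tends to $1$ for even $j$ and to $0$ for odd $j$. Since $0$ and $1$ are nondegenerate zeros of $\beta$, there is $k>0$ with $|P''|\le kP'$. The functions
\[
\tau_\pm=\pm k^{-1}\log\big(1+(e^{\pm k}-1)m\big)\in[0,1]
\]
solve $\partial_t\tau_\pm=\Delta\tau_\pm\pm k|\nabla\tau_\pm|^2$ with datum $\one_E$. For $w_\pm=P(x-\tau_\pm(t,y))$ we get
\[
\cL w_\pm-\beta(w_\pm)=-(P''\pm kP')\,|\nabla\tau_\pm|^2 .
\]
So $w_+$ is a subsolution and $w_-$ is a supersolution. Take $u_0=P(x-\one_E(y))\,\one_{\{x\le X\}}$, with $X$ to be chosen. Then $u\le w_-$, and so $\liminf_{t\to\infty}u(t,0,0)\le P(-1)$.

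For the lower bound, let $\chi''+\gamma\chi'+g(\chi)=0$ with $\chi(0)=1-\delta$ and $\chi'(0)=0$. For $\gamma=0$, $\chi$ decreases on both sides of the origin until it crosses $0$. The same is then true for some small $\gamma>0$, which we fix. Extend this bump by zero. For large $b$, the function $\chi(x-b)$ is supported in $\{x>\ell\}$. Choose $X$ beyond its support. Then $\chi(x-b-\gamma t)$ is a subsolution which starts below $u_0$, so $u\ge1-\delta$ on $\{x=b+\gamma t\}$.

Fix $\nu>0$ with $\nu\gamma+\nu^2\le1/2$. In $\{x\le b+\gamma t\}$, consider
\[
\underline u=P(x-\tau_+-\xi(t))-\rho,\qquad\rho=\delta e^{\nu(x-b-\gamma t)},\qquad\xi'=Ae^{-\nu(b+\gamma t)},\quad\xi(0)=0.
\]
For any given $A$, we have $\xi\le1/2$ if $b$ is large. Where $\underline u>0$, we then have $f(x,\underline u)=\beta(\underline u)$ and
\[
\cL\underline u-\beta(\underline u)\le\beta(P)-\beta(P-\rho)+\rho/2-\xi'P'.
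\]
For $|x|>\ell$ the right-hand side is nonpositive, because $\beta'\le-1/2$ on the relevant range. For $|x|\le\ell$ it is nonpositive if $A$ is large, independently of $b$. Also $\underline u\le u$ at $t=0$ and on $\{x=b+\gamma t\}$. Hence $\underline u\le u$, and
\[
\limsup_{t\to\infty}u(t,0,0)\ge P(-1/2)>P(-1)\ge\liminf_{t\to\infty}u(t,0,0).
\]
This proves Proposition~\ref{counter}.\qed

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BDNZ} H.~Berestycki, O.~Diekmann, C.~J. Nagelkerke and P.~A. Zegeling. Can a species keep pace with a shifting climate? \emph{Bull. Math. Biol.} 71 (2009), 399--429.

\bibitem{BH} H.~Berestycki and F.~Hamel. Generalized travelling waves for reaction-diffusion equations. \emph{Contemp. Math.} 446 (2007), 101--123.

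\bibitem{BNi} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{BR} H.~Berestycki and L.~Rossi. Reaction-diffusion equations for population dynamics with forced speed, I and II. \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 41--67, and 25 (2009), 19--61.

\bibitem{BG2} J.~Bouhours and T.~Giletti. Extinction and spreading of a species under the joint influence of climate change and a weak Allee effect: a two-patch model. arXiv:1601.06589, 2016.

\bibitem{BG} J.~Bouhours and T.~Giletti. Spreading and vanishing for a monostable reaction-diffusion equation with forced speed. \emph{J. Dynam. Differential Equations} 31 (2019), 247--286. Statements are quoted from arXiv:2004.11042.

\bibitem{BN} J.~Bouhours and G.~Nadin. A variational approach to reaction-diffusion equations with forced speed in dimension 1. \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 1843--1872.

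\bibitem{CE} P.~Collet and J.-P. Eckmann. Space-time behaviour in problems of hydrodynamic type: a case study. \emph{Nonlinearity} 5 (1992), 1265--1302.

\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{GG} T.~Giletti and J.-S. Guo. Spreading dynamics for diffusive competition systems in shifting environments. arXiv:2607.19028, 2026.

\bibitem{Ham} F.~Hamel. Reaction-diffusion problems in cylinders with no invariance by translation. Part II: Monotone perturbations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 555--596.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X.~Yu. Invasion fronts in shifting habitats and competition systems: a Hamilton--Jacobi approach and nonlocal effects. arXiv:2607.29001, 2026.

\bibitem{MNT} H.~Matano, M.~Nara and M.~Taniguchi. Stability of planar waves in the Allen--Cahn equation. \emph{Comm. Partial Differential Equations} 34 (2009), 976--1002.

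\bibitem{RR} J.-M. Roquejoffre and V.~Roussier-Michon. Nontrivial large-time behaviour in bistable reaction-diffusion equations. \emph{Ann. Mat. Pura Appl.} 188 (2009), 207--233.

\end{thebibliography}
\end{document}
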